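\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vt}{\mathbf{t}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\pr}{\mathbb{P}}

\title{A first moment proof of root finding and persistence\\
for Jordan centrality in growing random trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study random trees in which each arriving vertex chooses its neighbour with
probability proportional to a function $f$ of the degree. Banerjee and Bhamidi
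bounded the number $K_\Psi(\eps)$ of most central vertices, in the sense of
Jordan, that are needed to capture the root with probability $1-\eps$, and showed
that the list of the $K$ most central vertices eventually stops changing. Their
proofs rest on exponential moments and rates of convergence for an associated
branching process. We give a short proof of these theorems that needs neither.
It counts the vertices with large families by a first moment computation, and its
only input from branching process theory is Nerman's law of large numbers. The
argument removes two growth assumptions on $f$ and sharpens the bounds. In
particular $K_\Psi(\eps)$ is of exact order $\eps^{-\lambda/f(1)}$ for
non-constant non-decreasing $f$, where $\lambda$ is the Malthusian parameter.
\end{abstract}

\section{Introduction}

\subsection{Motivation}
A growing network is often observed only once, with no record of the order in
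which its vertices arrived. Network archaeology asks how much of the history can
be read from such a snapshot. Its basic problem, in the form given by Bubeck,
Devroye and Lugosi \cite{BDL}, is to find a set of bounded size that is likely to
contain the first vertex. A natural choice is the set of most central vertices.
One then wants to know how large this set must be, and whether it settles down as
the network grows. For trees with a general attachment rule, both questions were
addressed by Banerjee and Bhamidi \cite{BB}. The purpose of this paper is to
obtain their answers by a simpler route.

\subsection{Model definition}
Let $f:\{1,2,\dots\}\to(0,\infty)$ be an \emph{attachment function}. The trees
$\{\cT_f(n):n\ge2\}$ are built as follows.
\begin{enumerate}[(i)]
\item $\cT_f(2)$ is a single edge $v_1v_2$. We call $v_1$ the root.
\item Given the history so far, $\cT_f(n+1)$ is formed by joining a new vertex
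$v_{n+1}$ to one vertex $v$ of $\cT_f(n)$, chosen with probability proportional
to $f(\deg v)$.
\end{enumerate}
The standard examples are uniform attachment ($f\equiv1$), affine preferential
attachment ($f(k)=k+\beta$, $\beta\ge0$) and sublinear preferential attachment
($f(k)=k^r$, $0<r<1$).

\subsection{Root finding algorithms and persistence}
For distinct vertices $u,v$ of a finite tree $\vt$, let $a(u,v)$ be the size of
the subtree of $u$ when $\vt$ is rooted at $v$. The \emph{Jordan centrality} of
$v$ is
\[
\Psi(v):=\max_{u\ne v}a(u,v),
\]
and a smaller value means a more central vertex. Let $H_K(n)$ be the list of the
$K$ most central vertices of $\cT_f(n)$, in increasing order of $\Psi$. Our
results hold however ties are broken.

\begin{defn}[Budget]
For $0<\eps<1$, the budget $K_\Psi(\eps)$ is the least $K\ge1$ such that
\[
p(K):=\limsup_{n\to\infty}\pr\bigl(v_1\notin H_K(n)\bigr)\le\eps .
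\]
\end{defn}

\begin{defn}[Persistence]
The trees are \emph{$(\Psi,K)$ persistent} if, almost surely, the ordered list
$H_K(n)$ is the same for all sufficiently large $n$.
\end{defn}

\subsection{Informal description of our aims and results}
In continuous time, the family of each vertex $v$ grows like $X_ve^{\lambda t}$
for a random \emph{mass} $X_v$. We prove two facts about these masses.
\begin{enumerate}[(a)]
\item \textbf{Few vertices are heavy.} The expected number of vertices of mass at
least $x$ is $O(1/x)$. Together with conservation of mass, this shows that the
normalized family sizes converge uniformly over all vertices, which gives
persistence.
\item \textbf{The root is rarely light.} Its mass is below $x$ with probability
of order $x^{f(1)/\lambda}$. A vertex can compete with the root only if its
family is as large as the whole side of the edge $v_1v_2$ opposite to it. The two
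sides are independent, so (a) and Markov's inequality bound the number of
competitors.
\end{enumerate}

\subsection{Organization of the paper}
Section \ref{sec:prelim} sets up the branching process, Section \ref{sec:main}
states the results, and Section \ref{sec:disc} compares them with earlier work.
Sections \ref{sec:bp}--\ref{sec:pers} contain the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Mathematical notation}
We write $c,C$ for positive finite constants that depend only on $f$ and may
change from line to line. The norm of $L^p$ is $\|\cdot\|_p$.

\subsection{Assumptions on attachment functions}
For $s>0$ put
\[
\hat\rho(s)=\hat\rho_f(s):=\sum_{k\ge1}\prod_{i=1}^k\frac{f(i)}{s+f(i)} .
\]
The following is in force throughout.

\begin{ass}\label{ass}
We have $f_*:=\inf_if(i)>0$, and $1<\hat\rho(\theta)<\infty$ for some $\theta>0$.
\end{ass}

On $[\theta,\infty)$ the function $\hat\rho$ is continuous and decreases strictly
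to $0$. So there is a unique $\lambda>\theta$ with $\hat\rho(\lambda)=1$, the
\emph{Malthusian parameter}. We set
\[
\alpha:=f(1)/\lambda .
\]

\begin{rem}
Assumption \ref{ass} is parts (i) and (iii) of \cite[Assumption 2.1]{BB}, and it
covers the three standard examples. We do not use the two further hypotheses of
\cite{BB}, namely $f(i)\le Ci$ and $\limsup_if(i)/i<\lambda$.
\end{rem}

\subsection{Branching processes}\label{sec:embed}
Individuals are finite words of positive integers. The empty word $\varnothing$
is the ancestor and $vk$ is the $k$th child of $v$. Each individual $v$ carries
clocks $E_{v,1},E_{v,2},\dots$, where $E_{v,i}$ is exponential with rate $f(i)$
and all clocks are independent. The birth times are
\[
\tau_\varnothing=0,\qquad \tau_{vk}=\tau_v+E_{v,1}+\dots+E_{v,k}.
\]
The \emph{family} of $v$ consists of $v$ and its descendants. Let $Z_v(t)$ be the
number of its members born by time $t$, and put $Z=Z_\varnothing$ and
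$m(t)=\E Z(t)$. The branching property takes the following form.
\begin{quote}
(B)\ \ The process $Z_v(\tau_v+\cdot)$ is a copy of $Z$ and depends only on the
clocks in the family of $v$. The time $\tau_v$, and all birth times outside that
family, depend only on the other clocks.
\end{quote}
Since $\E\sum_{k\ge1}e^{-s\tau_k}=\hat\rho(s)$, summing over generations gives
$m(t)\le e^{st}\sum_{n\ge0}\hat\rho(s)^n<\infty$ for $s>\lambda$. In particular
the process does not explode.

To obtain the trees, take two independent copies of this process, call their
ancestors $v_1$ and $v_2$, and join these by an edge. Neither ancestor is counted
in the family of the other. A vertex of degree $k$ then has $k-1$ children and
gives birth at rate $f(k)$. By lack of memory, the trees seen at successive birth
times have the law of $\{\cT_f(n):n\ge2\}$. This is the embedding of Athreya and
Karlin \cite{AK}, as used in \cite{RTV,JL1,BB}.

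We use one result from the theory of branching processes.

\begin{theorem}[{Nerman \cite[Section 3 and Theorem 5.4]{N}; see also Doney
\cite{D}}]\label{thm:nerman}
Consider a Crump--Mode--Jagers process whose individuals give birth at ages
$0<\sigma_1\le\sigma_2\le\cdots$, with non-lattice intensity measure. Let
$0<\theta<\lambda$ and $Y=\sum_ke^{-\lambda\sigma_k}$, and suppose that
\[
\E Y=1,\qquad \E\sum_ke^{-\theta\sigma_k}<\infty,\qquad \E[Y\log^+Y]<\infty .
\]
If $Z(t)$ is the number of individuals born by time $t$, then
$e^{-\lambda t}Z(t)$ converges almost surely and in $L^1$, and the limit is
almost surely positive on $\{Z(t)\to\infty\}$.
\end{theorem}

\section{Main Results}\label{sec:main}

\subsection{Bounds for root finding algorithms and persistence}

\begin{theorem}[Budget sufficiency bounds]\label{thm:upper}
For all $0<\eps<1$,
\[
K_\Psi(\eps)\le C\cdot
\begin{cases}
\eps^{-1/\alpha}&\text{if }\alpha<1,\\
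\eps^{-1}\log(e/\eps)&\text{if }\alpha=1,\\
\eps^{-1}&\text{if }\alpha>1.
\end{cases}
\]
\end{theorem}

\begin{theorem}[Budget necessary bounds]\label{thm:lower}
For all $0<\eps<1$, $K_\Psi(\eps)\ge c\,\eps^{-1/\alpha}$.
\end{theorem}

Parts (a) and (b) of the next result are Theorems 3.1 and 3.2 of \cite{BB}. Part
(c) closes the gap between those theorems for a large class of functions. It
applies, for example, to affine and sublinear preferential attachment.

\begin{corollary}\label{cor}
Let $A,\beta\ge0$ with $A+\beta>0$, and let $0<\eps<1$.
\begin{enumerate}[\upshape(a)]
\item If $f(i)\le Ai+\beta$ for all $i$, then
\[
K_\Psi(\eps)\le C\eps^{-(2A+\beta)/f_*}\exp\bigl(\sqrt{2\log(1/\eps)}\bigr).
\]
In particular ($A=0$), if $f\le f^*$ this holds with exponent $f^*/f_*$.
\item If $f(i)\ge Ai+\beta$ for all $i$, then
$K_\Psi(\eps)\ge c\,\eps^{-(2A+\beta)/f(1)}$. In particular ($A=0$), we always
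have $K_\Psi(\eps)\ge c\,\eps^{-f_*/f(1)}$.
\item If $f$ is not constant and $f(1)=f_*$, then
$c\,\eps^{-\lambda/f(1)}\le K_\Psi(\eps)\le C\eps^{-\lambda/f(1)}$.
\end{enumerate}
\end{corollary}

Our last main result is \cite[Theorem 3.4]{BB}, under the weaker Assumption
\ref{ass}.

\begin{theorem}[Persistence]\label{thm:pers}
The trees $\{\cT_f(n):n\ge2\}$ are $(\Psi,K)$ persistent for every $K\ge1$.
\end{theorem}

\subsection{Branching process limits}
The theorems follow from three propositions about a single copy of the branching
process. We check in Section \ref{sec:limit} that Theorem \ref{thm:nerman}
applies, so that $W:=\lim_{t\to\infty}e^{-\lambda t}Z(t)$ exists and is positive
and integrable. By (B), almost surely, for every $v$,
\begin{equation}\label{eq:mass}
x_v(t):=e^{-\lambda t}Z_v(t)\longrightarrow X_v:=e^{-\lambda\tau_v}W_v ,
\end{equation}
where $W_v$ is a copy of $W$ determined by the clocks in the family of $v$. In
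particular $W_v$ is independent of $\tau_v$. Let
\[
N(x):=\#\{v:X_v\ge x\},\qquad x>0 .
\]

\begin{prop}[Heavy vertices]\label{prop:count}
\begin{enumerate}[\upshape(a)]
\item $\E N(x)\le C/x$ for all $x>0$.
\item There is $b\in(0,1)$ such that $\pr(N(b/K)\ge K)\ge1/2$ for all $K\ge1$.
\end{enumerate}
\end{prop}

\begin{prop}[Uniform convergence]\label{prop:unif}
Almost surely, $\sup_v|x_v(t)-X_v|\to0$ as $t\to\infty$.
\end{prop}

\begin{prop}[Lower tail]\label{prop:tail}
The law of $W$ has no atoms. Moreover $\pr(W\le x)\le Cx^\alpha$ for all $x>0$,
and $\pr(W\le x)\ge cx^\alpha$ for $0<x\le1$.
\end{prop}

\section{Discussion}\label{sec:disc}

\subsection{Related work}
Confidence sets based on $\Psi$ were introduced in \cite{BDL} for uniform and
linear preferential attachment, and Jog and Loh \cite{JL2} proved persistence in
those models. For sublinear attachment, Jog and Loh \cite{JL1} brought in
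Nerman's theorem. They obtained a finite budget when $f(k)=k^r$ and a weak form
of persistence, and left full persistence open. The comparison of two vertices
in Lemma \ref{lem:det}, and the exclusion of ties by continuity of the limit law,
are their ideas.

The closest work is \cite{BB}, whose proofs are the only earlier ones we know of
for general $f$. They also start from Nerman's theorem, and bound the chance that
each late vertex overtakes an early one. To make these bounds summable, the
authors prove that $W$ has exponential moments and that $e^{-\lambda t}Z(t)$
converges at an exponential rate, the latter using the fluctuation estimates of
\cite{BBC}. Those two auxiliary theorems have their own interest, and we neither
use nor reprove them. We replace them by Propositions \ref{prop:count}(a) and
\ref{prop:unif}, which use no moment of $W$ beyond the first. Our lower bound is
driven by the same event as in \cite{BDL,BB}, namely that the root remains a leaf
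for a long time.

For uniform attachment, Coll Josifov, Devroye and Lugosi \cite{CDL} show that the
budget is $O(1/\eps)$, so the logarithm in Theorem \ref{thm:upper} is not needed
in that model. They too count vertices whose limiting mass exceeds a threshold,
using the explicit stick-breaking law of the masses. Limiting masses on the tree
of words also underlie the analysis of rumor centrality in \cite{ABFKLT}. Finally,
extracting the lower tail of a branching process limit from its fixed point
equation is a classical method; see Liu \cite{L}.

\subsection{Limits of the method}
When $\alpha\ge1$ the bounds in Theorems \ref{thm:upper} and \ref{thm:lower} do
not match, although they still imply those of \cite{BB}. The argument also gives
no bound on the time at which $H_K(n)$ stabilizes.

\section{Proofs: Branching process asymptotics}\label{sec:bp}

\subsection{Existence of the limit}\label{sec:limit}
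The birth ages $\tau_k$ have densities, and $Z(t)\to\infty$ because every
individual is eventually born. In view of Assumption \ref{ass}, only the last
condition of Theorem \ref{thm:nerman} needs checking. Choose $p>1$ with
$\theta(1+\theta/f_*)^{p-1}\le\lambda$. Comparing derivatives in $y$ shows that
$(1+\theta y)^p\le1+p\lambda y$ for $0\le y\le1/f_*$. By Minkowski's inequality,
\[
\|Y\|_p\le\sum_{k\ge1}\|e^{-\lambda\tau_k}\|_p
=\sum_{k\ge1}\prod_{i=1}^k\Bigl(1+\frac{p\lambda}{f(i)}\Bigr)^{-1/p}
\le\sum_{k\ge1}\prod_{i=1}^k\Bigl(1+\frac{\theta}{f(i)}\Bigr)^{-1}
=\hat\rho(\theta)<\infty .
\]
So the theorem applies and \eqref{eq:mass} holds. We record two consequences.
First, $m$ is finite, non-decreasing and zero on $(-\infty,0)$, and
$e^{-\lambda t}m(t)\to\E W<\infty$. Hence
\begin{equation}\label{eq:mean}
m(t)=\sum_v\pr(\tau_v\le t)\le Ce^{\lambda t},\qquad t\in\mathbb R .
\end{equation}
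Second, mass is conserved: almost surely,
\begin{equation}\label{eq:flow}
X_v=\sum_{k\ge1}X_{vk}\qquad\text{for every }v .
\end{equation}
Indeed, $Z_v(t)=1+\sum_kZ_{vk}(t)$ for $t\ge\tau_v$, so Fatou's lemma gives
``$\ge$''. Since $\hat\rho(\lambda)=1$, both sides have the finite mean
$\E[e^{-\lambda\tau_v}]\E W$, so they are equal.

\subsection{Proof of Proposition \ref{prop:count}}
(a) By the independence of $\tau_v$ and $W_v$, and \eqref{eq:mean},
\[
\E N(x)=\sum_v\pr\Bigl(\tau_v\le\frac1\lambda\log\frac{W_v}x\Bigr)
=\E\, m\Bigl(\frac1\lambda\log\frac Wx\Bigr)\le\frac{C\E W}x .
\]

(b) Since $Z\ge1$ and $W>0$, there is $\delta\in(0,1)$ such that
$\inf_{t\ge0}e^{-\lambda t}Z(t)\ge2\delta$ with probability at least $3/4$.
Define $t>0$ by $\delta e^{\lambda t}=K$. Then $\pr(Z(t)\ge2K)\ge3/4$. The number
of $v$ with $\tau_v\le t$ and $W_v<w$ has mean
\[
m(t)\pr(W<w)\le C\delta^{-1}K\pr(W<w),
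\]
which is at most $K/4$ for some $w\in(0,1)$ not depending on $K$. So this number
is less than $K$ with probability at least $3/4$. Thus, with probability at least
$1/2$, there are $K$ individuals with $\tau_v\le t$ and $W_v\ge w$. Each has
$X_v\ge w\delta/K$, and we take $b=w\delta$. \qed

\subsection{Proof of Proposition \ref{prop:unif}}
Work on the almost sure event where \eqref{eq:mass} and \eqref{eq:flow} hold and
$N(x)<\infty$ for all $x>0$. For each $w$, the non-negative sequence
$(x_{wk}(t))_{k\ge1}$ converges termwise to $(X_{wk})_{k\ge1}$. Its sum equals
$x_w(t)-e^{-\lambda t}$ for $t\ge\tau_w$, and so tends to $X_w=\sum_kX_{wk}$. By
Scheff\'e's lemma the sequence converges in $\ell^1$.

Fix $x>0$ and let $F=\{\varnothing\}\cup\{v:X_v\ge x\}$. As $F$ is finite,
\[
\Delta(t):=\sum_{w\in F}\Bigl(|x_w(t)-X_w|+\sum_{k\ge1}|x_{wk}(t)-X_{wk}|\Bigr)
\longrightarrow0 .
\]
Given $v\notin F$, let $u$ be the first vertex outside $F$ on the path from
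$\varnothing$ to $v$. Then $u$ is a child of a member of $F$, so
\[
0\le x_v(t)\le x_u(t)\le X_u+\Delta(t)<x+\Delta(t),
\]
while $0\le X_v<x$. Therefore $\sup_v|x_v(t)-X_v|\le x+\Delta(t)$. Let
$t\to\infty$ and then $x\downarrow0$. \qed

\subsection{Proof of Proposition \ref{prop:tail}}
Write $E_i=E_{\varnothing,i}$ and $\nu=f(1)$. By \eqref{eq:flow},
\[
W=e^{-\lambda E_1}V,\qquad
V:=\sum_{k\ge1}e^{-\lambda(\tau_k-\tau_1)}W_k\ \ge\ W_1+e^{-\lambda E_2}W_2 .
\]
Here $V\in(0,\infty)$ is independent of $E_1$. Hence $W$ has no atoms and
$\pr(W\le1)>0$.

For real $t$ let $G(t)=\pr(W\le e^{-\lambda t})$ and $\phi(t)=e^{\nu t}G(t)$.
Since $\nu=\alpha\lambda$, it suffices to show that $\phi$ is bounded away from
$0$ and $\infty$ on $[0,\infty)$; the upper bound for $x>1$ is trivial.
Conditioning on $E_1$ gives
\begin{equation}\label{eq:phi}
\phi(t)=\int_{-\infty}^t\nu e^{\nu s}\pr(V\le e^{-\lambda s})\,ds .
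\end{equation}
So $\phi$ is continuous and non-decreasing, and $\phi(t)\ge\phi(0)>0$ for
$t\ge0$.

For the upper bound, the independence of $W_1$, $W_2$ and $E_2$ gives
\[
\pr(V\le e^{-\lambda s})\le G(s)h(s),\qquad h(s):=\E G(s-E_2).
\]
Then \eqref{eq:phi} yields $\phi(t)\le1+\nu\int_0^th(s)\phi(s)\,ds$ for $t\ge0$,
and by Gr\"onwall's inequality
\begin{equation}\label{eq:gron}
\phi(t)\le\exp\Bigl(\nu\int_0^th(s)\,ds\Bigr).
\end{equation}
We use this twice. As $W>0$, we have $h(s)\to0$, so \eqref{eq:gron} shows that
$G(t)\le e^{-\nu t/2}$ for large $t$. It follows that
$\int_0^\infty h\le\E E_2+\int_0^\infty G<\infty$, and now \eqref{eq:gron} shows
that $\phi$ is bounded. \qed

\section{Proofs: Root finding algorithms}

From now on we work with the two joined copies of Section \ref{sec:embed}. A
subscript $t$ refers to the tree at time $t$. Let $N_j(x)$ count the members of
the family of $v_j$ with mass at least $x$. The pairs $(X_{v_1},N_1)$ and
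$(X_{v_2},N_2)$ are independent copies of $(W,N)$. Since there is no explosion,
whatever holds for all large $t$ holds for $\cT_f(n)$ for all large $n$.

\subsection{Deterministic properties of Jordan centrality}
In a finite tree $\vt$ put $\Phi(v):=|\vt|-\Psi(v)$. The following is a variant
of \cite[Lemma 13]{JL1}.

\begin{lemma}\label{lem:det}
For distinct vertices $u,v$,
\[
\min\{a(u,v),\,a(v,u)+1\}\le\Phi(u)\le a(u,v).
\]
In particular, $a(u,v)>a(v,u)$ implies $\Psi(u)<\Psi(v)$.
\end{lemma}

\begin{proof}
The maximum defining $\Psi(u)$ is attained at a neighbour of $u$. So $\Phi(u)$ is
the least size of the component of $u$ after deleting one edge at $u$. For the
edge leading towards $v$ this size is $a(u,v)$. For any other edge, the component
contains $u$ and the $a(v,u)$ vertices whose path to $u$ passes through $v$. This
proves the two bounds. If $a(u,v)>a(v,u)$, they give
$\Phi(u)\ge a(v,u)+1>\Phi(v)$.
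\end{proof}

If $v\ne v_1$ has been born by time $t$, then $a_t(v,v_1)=Z_v(t)$, and
\begin{equation}\label{eq:sides}
\begin{aligned}
a_t(v_1,v)&=Z_{v_1}(t)&&\text{if $v$ is in the family of $v_2$},\\
a_t(v_1,v)&\ge Z_{v_2}(t)&&\text{if $v$ is in the family of $v_1$}.
\end{aligned}
\end{equation}

\subsection{Proof of Theorem \ref{thm:upper}}
By Proposition \ref{prop:unif}, almost surely, for all large $t$,
\[
\sup_v|x_v(t)-X_v|\le\tfrac14\min\{X_{v_1},X_{v_2}\}.
\]
At such a time, suppose that $v\ne v_1$ and $\Psi_t(v)\le\Psi_t(v_1)$. Let $v_j$
be the ancestor whose family does not contain $v$. Lemma \ref{lem:det} and
\eqref{eq:sides} give $Z_v(t)\ge Z_{v_j}(t)$, and hence $X_v\ge X_{v_j}/2$. So
there are at most $N_1(X_{v_2}/2)+N_2(X_{v_1}/2)$ such vertices $v$. If the root
is not among the $K$ most central vertices, there are at least $K$ of them. By
Fatou's lemma and symmetry,
\[
p(K)\le2\pr\bigl(N_1(X_{v_2}/2)\ge K/2\bigr).
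\]
Condition on $X_{v_2}$, which is independent of $N_1$, and apply Markov's
inequality with Proposition \ref{prop:count}(a). Using Proposition
\ref{prop:tail} in the last step, we get
\[
p(K)\le2\E\min\Bigl\{1,\frac C{KW}\Bigr\}
=2\int_0^1\pr\Bigl(W<\frac C{Ks}\Bigr)ds
\le\frac2K+\frac C{K^\alpha}\int_{1/K}^1s^{-\alpha}\,ds .
\]
The right side is at most $CK^{-\alpha}$, $CK^{-1}\log(eK)$ or $CK^{-1}$,
according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. In each case it is at most
$\eps$ when $K$ is a sufficiently large constant multiple of the corresponding
expression in the theorem. \qed

\subsection{Proof of Theorem \ref{thm:lower}}
Let $b$ be as in Proposition \ref{prop:count}(b), and suppose that
$N_2(b/K)\ge K$ and $X_{v_1}<b/K$. Then $K$ members $v$ of the family of $v_2$
have $X_v>X_{v_1}$. By \eqref{eq:mass}, \eqref{eq:sides} and Lemma \ref{lem:det},
all of them are strictly more central than $v_1$ at all large times. The two
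events are independent, so Fatou's lemma and Proposition \ref{prop:tail} give
\[
p(K)\ge\tfrac12\pr(W<b/K)\ge cK^{-\alpha}.
\]
Thus $p(K)\le\eps$ forces $K\ge(c/\eps)^{1/\alpha}$. \qed

\subsection{Proof of Corollary \ref{cor}}
We first recall the value of $\hat\rho$ for an affine function \cite{RTV}. Let
$g(i)=Ai+\beta$, $s=2A+\beta$ and $q_k=\prod_{i=1}^kg(i)/(s+g(i))$, with $q_0=1$.
Then $g(1)q_k=g(k)q_{k-1}-g(k+1)q_k$, so
\[
g(1)\sum_{k=1}^nq_k=g(1)-g(n+1)q_n .
\]
Hence $\sum_kq_k<\infty$ and $g(n+1)q_n$ converges. The limit is $0$ because
$\sum_n1/g(n)=\infty$. Thus $\hat\rho_g(2A+\beta)=1$.

Since $\hat\rho_f$ increases with $f$, the inequality $f\le g$ implies
$\lambda\le2A+\beta$, and $f\ge g$ implies $\lambda\ge2A+\beta$. Taking
$g\equiv f_*$ gives $\lambda\ge f_*$. If $f$ is not constant, then
$\hat\rho_f(f_*)>1$ and so $\lambda>f_*$.

Parts (b) and (c) now follow from Theorems \ref{thm:upper} and \ref{thm:lower}.
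For (a), apply Theorem \ref{thm:upper} and note that
\[
\max\{1,1/\alpha\}\le\frac\lambda{f_*}\le\frac{2A+\beta}{f_*},
\qquad \log(e/\eps)\le\exp\bigl(\sqrt{2\log(1/\eps)}\bigr),
\]
the last by $1+y^2/2\le e^y$ for $y\ge0$. \qed

\section{Proofs: Persistence}\label{sec:pers}

\begin{lemma}\label{lem:pair}
Almost surely, for all distinct individuals $u,v$, the limit
\[
L(u,v):=\lim_{t\to\infty}e^{-\lambda t}a_t(u,v)
\]
exists and is positive, and $L(u,v)\ne L(v,u)$.
\end{lemma}

\begin{proof}
There are countably many pairs, so fix one, viewing $u$ and $v$ as words in their
respective copies. Take $t$ so large that both have been born. If $v$ is not in
the family of $u$, then $a_t(u,v)=Z_u(t)$. Otherwise
$a_t(u,v)=Z_{v_1}(t)+Z_{v_2}(t)-Z_w(t)$, where $w$ is the child of $u$ on the path
to $v$, and this is at least $\min_jZ_{v_j}(t)$. In both cases \eqref{eq:mass}
gives a positive limit.

For the last claim we may assume, by symmetry, that $u$ is not in the family of
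$v$. Then $L(v,u)=e^{-\lambda\tau_v}W_v$. The count $a_t(u,v)$ involves only
individuals outside the family of $v$. So by (B), $W_v$ is independent of the pair
$(\tau_v,L(u,v))$. As $W_v$ has no atoms,
$\pr(W_v=e^{\lambda\tau_v}L(u,v))=0$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:pers}.}
We argue on the almost sure event where the conclusions of Lemma \ref{lem:pair}
and Proposition \ref{prop:unif} hold, and $N_1(x)+N_2(x)<\infty$ for all $x>0$.

By Lemma \ref{lem:pair} and the lower bound in Lemma \ref{lem:det}, every vertex
$u$ has $\liminf_te^{-\lambda t}\Phi_t(u)>0$. So there is a random $\delta>0$ such
that, for all large $t$,
\[
e^{-\lambda t}\Phi_t(v_i)>2\delta,\qquad 1\le i\le K .
\]
The set $F=\{v:X_v\ge\delta\}$ is finite. The upper bound in Lemma \ref{lem:det},
applied to $v$ and its parent (or to $v_1$ and $v_2$), gives
$\Phi_t(v)\le Z_v(t)$. By Proposition \ref{prop:unif}, for all large $t$,
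\[
e^{-\lambda t}\Phi_t(v)\le x_v(t)<2\delta
\qquad\text{for every $v\notin F$ born by time $t$.}
\]
Each such $v$ is strictly less central than all of $v_1,\dots,v_K$. Hence $H_K(n)$
consists of members of $F$ for all large $n$.

Finally, by Lemmas \ref{lem:pair} and \ref{lem:det}, in each of the finitely many
pairs from $F$ one vertex is strictly more central than the other at all large
times. So the ranking of $F$ is eventually strict and constant, and therefore
$H_K(n)$ is eventually constant. \qed

\end{document}
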